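\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathAlphabet{\mathpzc}{OT1}{pzc}{m}{it}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Ch}{\mathrm{Ch}}

\begin{document}

\title{Obstructions to flat resolutions for Hopf algebroids and stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that comodules over a flat Hopf algebroid need not have flat resolutions, or even $K$-flat ones. The example is a group scheme with polynomial coordinate ring, and it exists over $k[\varepsilon]$, over $\mathbb{Z}/p^{2}$, and over a node. Further we show that all flat coalgebras over a noetherian ring have such resolutions precisely when the ring is regular, and that a quasi-compact quasi-separated algebraic stack with affine stabilisers can have $K$-flat resolutions only if its diagonal is affine. This determines when the flat model structure exists on a stack with quasi-finite diagonal.
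\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mathpzc{E}$ be the category of comodules over a flat Hopf algebroid or coring, or of quasi-coherent sheaves on a scheme or stack. Such a category seldom has enough projectives, so one derives tensor products and pullbacks using flat objects. By cutting flat objects into small pure subobjects, Kelly \cite{Kel24} constructs the flat model structure on $\Ch(\mathpzc{E})$ from the first of the following conditions.
\begin{enumerate}
\item[(F)] Every object of $\mathpzc{E}$ is a quotient of a flat object.
\item[(M)] $\Ch(\mathpzc{E})$ has a model structure whose weak equivalences are the quasi-isomorphisms and whose cofibrant objects are $K$-flat.
\item[(K)] Every object of $\mathpzc{E}$ is isomorphic in $\mathrm{D}(\mathpzc{E})$ to a $K$-flat complex.
\end{enumerate}
Each condition implies the next. Condition (F) is known for quasi-compact semi-separated schemes \cite{AJL97,Mur07}, for Adams Hopf algebroids \cite{Hov04}, and for flat corings over rings of finite weak dimension \cite[Lemma 1.1.3]{Pos10}. Gross's thesis \cite[Theorem 3.5.5]{Gro10}, as quoted in \cite[Section 7]{Kel24}, asserts it for quasi-compact algebraic stacks with affine diagonal. For general comodules it is imposed as a hypothesis, for instance in Positselski's cotorsion periodicity theorem \cite{Pos23}. It is also assumed for the $K$-flat model structure in \cite{EGO23,Kel24}.

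Does (F), or at least (K), hold for every flat Hopf algebroid? To our knowledge this has been open, even for corings which are flat on both sides. We prove that the answer is no. Recall from \cite{HS11} that $s,t\in R$ are an \emph{exact pair of zero-divisors} if $\mathrm{ann}(s)=tR$ and $\mathrm{ann}(t)=sR$.

\begin{thm}[Corollary \ref{cor:group}]\label{thm:A}
Let $R$ be a commutative ring with an exact pair of zero-divisors $s,t$ such that $(s,t)\neq R$. There is an affine group scheme $G$ over $R$, whose coordinate ring is a polynomial ring in countably many variables, and a representation $M$ of $G$ on $(R/s)^{2}$, such that
\begin{enumerate}
\item $M$ is not a quotient of a flat representation;
\item $M$ is not isomorphic in $\mathrm{D}(\Rep(G))$ to a $K$-flat complex.
\end{enumerate}
In particular $\Ch(\Rep(G))$ has no flat model structure.
\end{thm}

One may take $R=k[\varepsilon]/(\varepsilon^{2})$ or $R=k[s,t]/(st)$ for any field $k$, or $R=\mathbb{Z}/p^{2}$. For corings we find the exact condition on the base ring. It shows that the homological hypothesis in Positselski's lemma cannot be removed over any singular noetherian ring.

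\begin{thm}[Section \ref{sec:comod}]\label{thm:B}
For a commutative noetherian ring $R$ the following are equivalent.
\begin{enumerate}
\item $R$ is regular.
\item The comodules over every $R$-coring which is flat on both sides satisfy \textup{(F)}, and hence \textup{(M)}.
\item The comodules over every $R$-coalgebra which is free as an $R$-module satisfy \textup{(K)}.
\end{enumerate}
\end{thm}

For sheaves there is also a geometric obstruction. Totaro \cite[Proposition 1.3]{Tot04} and Gross \cite{Gro17} showed that a stack with affine stabilisers and enough vector bundles has affine diagonal. Sl\'avik and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Theorem 2.2]{SS21} reached the same conclusion for quasi-compact quasi-separated schemes satisfying (F). This leaves open whether $K$-flat complexes, whose terms need not be flat, could serve on other schemes. The next result rules this out, and contains both of the earlier statements.

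\begin{thm}[Section \ref{sec:stacks}]\label{thm:C}
Let $X$ be a quasi-compact quasi-separated algebraic stack with affine stabilisers. If $\QCoh(X)$ satisfies \textup{(K)} then $X$ has affine diagonal. If $X$ has quasi-finite diagonal, for example if it is a scheme, an algebraic space, or a Deligne--Mumford stack, then each of \textup{(F)}, \textup{(M)} and \textup{(K)} is equivalent to affineness of the diagonal.
\end{thm}

The method of \cite{Kel24} rests on two facts: objects of an accessible category are unions of small pieces, and pure sequences are directed colimits of split ones. We use it as it stands for the existence statements, and we turn the second fact into an obstruction for stacks. Purity forces a $K$-flat complex to compute the derived functor of \emph{every} additive functor which commutes with filtered colimits. Applied to global sections, this gives Theorem \ref{thm:C}. Another obstruction is that each cycle in a complex of comodules is killed by all but finitely many basic operators. For Theorems \ref{thm:A} and \ref{thm:B} we build comodules whose derived fibre has no generator with this property.

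\subsection{Layout of the Paper}

In Section \ref{sec:gen} we fix conventions and record what we need about purity. In Section \ref{sec:stacks} we treat algebraic stacks. In Section \ref{sec:comod} we prove the regularity criterion, whose counterexample is the simplest instance of the obstruction. Finally in Section \ref{sec:group} we construct the group scheme. The last three sections are independent of one another.

\section{Generalities and Conventions}\label{sec:gen}

\subsection{Notation and Conventions}

We use the following conventions.
\begin{itemize}
\item Rings are commutative. Complexes are graded cohomologically, and for resolutions we write $P_{n}=P^{-n}$.
\item Algebraic stacks are quasi-compact and quasi-separated.
\item A complex $K$ of $R$-modules is \emph{$K$-flat} if $K\otimes_{R}(-)$ preserves acyclic complexes \cite{Spa88}.
\item A comodule, or a complex of comodules, is \emph{flat} or \emph{$K$-flat} if it is so over the base ring.
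\item A quasi-coherent sheaf, or a complex of such, is \emph{flat} or \emph{$K$-flat} if its pullback to a smooth affine cover is so. On a scheme this is Spaltenstein's notion.
\item An object $C$ is \emph{cotorsion} if $\Ext^{1}(F,C)=0$ for all flat $F$.
\end{itemize}
If $K$ is a complex of representations of a flat affine group scheme and $K\otimes(-)$ preserves acyclic complexes of representations, then $K$ is $K$-flat in our sense. To see this, tensor with trivial representations. So Theorem \ref{thm:A} also holds for the monoidal notion of $K$-flatness used in \cite{Kel24}.

\subsection{Purity and the Flat Cotorsion Pair}

We use Kelly's theorem only for abelian categories, where it goes back to Gillespie \cite{Gil07}.

\begin{thm}[\cite{Kel24}, Section 3 and Theorem 5.1]\label{thm:kelly}
Let $\mathpzc{E}$ be a locally $\lambda$-presentable Grothendieck category. Let $\mathfrak{L}$ be a class of objects which contains a generator and is closed under extensions, filtered colimits, kernels of epimorphisms, $\lambda$-pure subobjects and $\lambda$-pure quotients. Then $(\mathfrak{L},\mathfrak{L}^{\perp})$ is a complete cotorsion pair. Moreover $\Ch(\mathpzc{E})$ has a model structure whose weak equivalences are the quasi-isomorphisms, and whose cofibrant objects are the retracts of transfinite extensions of shifts of objects of $\mathfrak{L}$.
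\end{thm}

\begin{cor}\label{cor:FMK}
For comodules over a flat coring, and for quasi-coherent sheaves on an algebraic stack, \textup{(F)} implies \textup{(M)}, and \textup{(M)} implies \textup{(K)}. If \textup{(F)} holds then every object is the quotient of a flat object by a cotorsion subobject.
\end{cor}

\begin{proof}
A $\lambda$-pure sequence is a directed colimit of split sequences, so its underlying sequence of modules is pure. Thus, under (F), the flat objects satisfy the hypotheses of Theorem \ref{thm:kelly}. Retracts of transfinite extensions of shifts of flat objects are $K$-flat, which gives (M). Cofibrant replacement gives (K).
\end{proof}

\subsection{Purity and $K$-Flat Complexes}

Let $T$ be an additive functor from $R$-modules to abelian groups. There is a natural map $\tau_{N}:T(R)\otimes_{R}N\to T(N)$. We apply $T$ to complexes termwise. If $T$ is left exact, then $Z^{0}(T(L))=T(Z^{0}L)$, and this induces a natural map $c_{L}:H^{0}(T(L))\to T(H^{0}L)$.

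\begin{lem}\label{lem:pure}
Suppose that $T$ is left exact and commutes with filtered colimits. Let $L$ be a $K$-flat complex with cohomology concentrated in degree $0$. Then the image of $c_{L}$ is contained in the image of $\tau_{H^{0}L}$.
\end{lem}

\begin{proof}
Choose a quasi-isomorphism $P\to L$ with $P$ a complex of free modules in degrees $\le0$. Its cone $Z$ is acyclic and $K$-flat. It is therefore pure acyclic (c.f. \cite{Emm23} and \cite[Theorem 1.2]{Kel24}). Indeed, if $F\to N$ is a free resolution of a module, then $Z\otimes N$ is quasi-isomorphic to the acyclic complex $Z\otimes F$.

Thus $Z$ is spliced from pure short exact sequences. Each is a filtered colimit of split sequences, and so is preserved by $T$. Hence $T(P)\to T(L)$ is a quasi-isomorphism, and the image of $c_{L}$ is that of $T(P^{0})\to T(H^{0}L)$. Since $\tau_{P^{0}}$ is an isomorphism, the claim follows from the naturality of $\tau$.
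\end{proof}

\section{Flat Resolutions on Algebraic Stacks}\label{sec:stacks}

Theorem \ref{thm:C} follows from Corollary \ref{cor:FMK} together with Propositions \ref{prop:affine} and \ref{prop:qf} below.

\subsection{Necessity of an Affine Diagonal}

Fix a smooth cover $p:V=\Spec R\to X$. Let $W=V\times_{X}V$, with projections $q_{1},q_{2}$. The functor
\[
T(N)=p^{*}p_{*}N\cong\Gamma(W,q_{1}^{*}N)
\]
is left exact and commutes with filtered colimits, and $T(R)=\mathcal{O}(W)$.

\begin{lem}\label{lem:exact}
If $\QCoh(X)$ satisfies \textup{(K)}, then $p_{*}$ is exact and $\tau_{N}$ is an isomorphism for every $R$-module $N$.
\end{lem}

\begin{proof}
Let $\eta$ and $\epsilon$ be the unit and counit of $p^{*}\dashv p_{*}$. Choose a $K$-flat complex $K$ which is isomorphic to $p_{*}N$ in the derived category. Put $L=p^{*}K$, so that $H^{0}L=T(N)$. By naturality of $\eta$, the map $p^{*}\eta_{p_{*}N}:T(N)\to T(T(N))$ is the composite
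\[
H^{0}L\xrightarrow{H^{0}(p^{*}\eta_{K})}H^{0}(T(L))\xrightarrow{c_{L}}T(H^{0}L).
\]
By Lemma \ref{lem:pure} its image lies in that of $\tau_{T(N)}$. The triangle identity says that $T(\epsilon_{N})\circ p^{*}\eta_{p_{*}N}$ is the identity of $T(N)$. As $T(\epsilon_{N})$ carries the image of $\tau_{T(N)}$ into that of $\tau_{N}$, the map $\tau_{N}$ is surjective.

This holds for all $N$, so $T$ preserves surjections and is exact. Using a free presentation of $N$ we see that $\tau_{N}$ is an isomorphism. Finally $p_{*}$ is exact because $p^{*}$ is exact and faithful.
\end{proof}

\begin{prop}\label{prop:affine}
If $X$ has affine stabilisers and $\QCoh(X)$ satisfies \textup{(K)}, then $X$ has affine diagonal.
\end{prop}

\begin{proof}
It suffices to prove that $W$ is affine. We first show that it is quasi-affine. By \cite[Proposition 2.6]{HR15}, $X$ has a finite stratification by quasi-compact locally closed substacks of the form $[U/\mathrm{GL}_{n}]$ with $U$ quasi-affine. The strata have affine diagonal, so every map from the spectrum of a field to $X$ is quasi-affine. Hence for each residue field $\kappa$ of $R$, the fibre $W_{\kappa}$ of $q_{1}$ is quasi-affine.

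Consider the canonical map $f:W\to\Spec\mathcal{O}(W)$, which is of finite type. By Lemma \ref{lem:exact} we have $\mathcal{O}(W)\otimes_{R}\kappa\cong\mathcal{O}(W_{\kappa})$. So the base change of $f$ to $\kappa$ is the open immersion $W_{\kappa}\to\Spec\mathcal{O}(W_{\kappa})$. Every fibre of $f$ is therefore empty or an isomorphism, and $f$ is a monomorphism. In particular it is separated and quasi-finite, hence quasi-affine by Zariski's main theorem \cite[Theorem A.2]{LMB00}. Thus $W$ is quasi-affine, and by descent so is $p$.

The rest is Alper's base change argument \cite[Proposition 3.10]{Alp13}. Factor $p$ as a quasi-compact open immersion $V\to\overline{V}$ followed by an affine map $\overline{V}\to X$. Let $p':W'\to\overline{V}$ be the base change of $p$. Pushforward along an affine map is exact and faithful, and $p_{*}$ is exact, so $p'_{*}$ is exact.

Now $W=p'^{-1}(V)$ is a quasi-compact open in $W'$. A surjection of quasi-coherent sheaves on $W$ extends to one on $W'$: push it forward, and replace the target by the image. Since $p'_{*}$ commutes with restriction to $V$, pushforward along $W\to V$ is exact. So $\Gamma(W,-)$ is exact, and $W$ is affine by Serre's criterion.
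\end{proof}

\subsection{D\'evissage for the Flat Cotorsion Pair}

The converse is a case of the statement from \cite{Gro10} quoted in the introduction. We give an independent proof, modelled on Murfet's argument for schemes \cite{Mur07}. Let $\mathfrak{S}$ be the class of $M\in\QCoh(X)$ having a flat resolution $\cdots\to F_{1}\to F_{0}\to M\to0$ in which the kernels of all the maps out of the $F_{i}$ are cotorsion. These kernels then also lie in $\mathfrak{S}$.

\begin{lem}\label{lem:S}
\begin{enumerate}
\item $\mathfrak{S}$ is closed under kernels of epimorphisms.
\item If $f:Y\to X$ is flat and affine and $\QCoh(Y)$ satisfies \textup{(F)}, then $f_{*}N\in\mathfrak{S}$ for all $N\in\QCoh(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $0\to C\to N'\to N\to0$ be exact, with $C,N\in\mathfrak{S}$ and $C$ cotorsion. Any map from a flat sheaf to $N$ lifts to $N'$, so the horseshoe construction applies. It applies again to the kernels, which are cotorsion. Hence $N'\in\mathfrak{S}$.

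Now let $N\to Q$ be an epimorphism in $\mathfrak{S}$ with kernel $M$. Choose $F\to Q$ surjective, with $F$ flat and kernel a cotorsion object of $\mathfrak{S}$. By the previous paragraph $N'=N\times_{Q}F$ lies in $\mathfrak{S}$. Choose a similar surjection $F'\to N'$, with kernel $C'$. The kernel $F''$ of the surjection $F'\to F$ is flat, and $0\to C'\to F''\to M\to0$ is exact. So $M\in\mathfrak{S}$.

(2) Corollary \ref{cor:FMK} provides a resolution of $N$ of the required kind. The functor $f_{*}$ is exact and preserves flatness. It preserves cotorsion sheaves because $\Ext^{1}(F,f_{*}C)\cong\Ext^{1}(f^{*}F,C)$.
\end{proof}

\begin{prop}\label{prop:qf}
If the diagonal of $X$ is affine and quasi-finite, then $\QCoh(X)$ satisfies \textup{(F)}.
\end{prop}

\begin{proof}
By \cite[Theorem 4.1]{HR18} there are maps $Z\to Y\to X$ such that $Z$ is an affine scheme, $Z\to Y$ is finite, locally free and surjective, and $Y\to X$ is representable, \'etale, surjective and of finite presentation. The map $Z\to X$ is affine, and hence so is $Y\to X$.

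Let $Y^{[n]}$ be the complement of the diagonals in the $n$-fold fibre power of $Y$ over $X$. It is open and closed, and it is empty for $n$ greater than some $d$. Put $Y_{n}=[Y^{[n]}/\Sigma_{n}]$. As $\Sigma_{n}$ acts freely over $X$, the map $f_{n}:Y_{n}\to X$ is \'etale and affine. Let $L_{n}$ be the line bundle on $Y_{n}$ given by the sign character. The alternating \v{C}ech complex
\[
0\to\mathcal{O}_{X}\to f_{1*}L_{1}\to\cdots\to f_{d*}L_{d}\to0
\]
is exact, since after base change along $Y\to X$ there is a section, which gives a contracting homotopy. Its terms are flat. So every $M\in\QCoh(X)$ has a finite right resolution by the sheaves $f_{n*}(L_{n}\otimes f_{n}^{*}M)$. By Lemma \ref{lem:S} it suffices to check (F) on $Y_{n}$.

The preimage of $Y^{[n]}$ in the $n$-fold fibre power of $Z$ over $X$ is an affine scheme $Z_{n}$, and $g:Z_{n}\to Y_{n}$ is finite, locally free and surjective. For $N\in\QCoh(Y_{n})$, evaluation at $1$ is a surjection $\underline{\Hom}(g_{*}\mathcal{O},N)\to N$. Its source is the pushforward of a module on $Z_{n}$, and so is a quotient of a sum of copies of the flat sheaf $g_{*}\mathcal{O}$.
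\end{proof}

\section{Flat Resolutions of Comodules}\label{sec:comod}

In this section $R$ is noetherian and we prove Theorem \ref{thm:B}. Corollary \ref{cor:FMK} shows that (2) implies (3).

\subsection{Regular Rings}

The following is Positselski's argument. We recall it because $R$ may have infinite Krull dimension.

\begin{prop}[c.f. \cite{Pos10}, Lemma 1.1.3]
If $R$ is regular and $C$ is an $R$-coring which is flat on both sides, then $C$-comodules satisfy \textup{(F)}.
\end{prop}

\begin{proof}
Let $M$ be a comodule with coaction $\rho$, and let $m\in M$. Choose a finitely generated submodule $M_{0}$ with $\rho(m)\in C\otimes_{R}M_{0}$. Then $\rho^{-1}(C\otimes_{R}M_{0})$ is a subcomodule which contains $m$ and is contained in $M_{0}$. Thus $M$ is a union of finitely generated subcomodules, and these have finite flat dimension.

So suppose $M$ has flat dimension $n$ with $0<n<\infty$. Choose a surjection $P\to M$ from a free module, and let $M'\subseteq C\otimes_{R}P$ be the preimage of $\rho(M)\subseteq C\otimes_{R}M$. The comodule $M'$ surjects onto $M$. As an $R$-module, $(C\otimes_{R}P)/M'\cong(C\otimes_{R}M)/\rho(M)$ is a summand of $C\otimes_{R}M$, so it has flat dimension at most $n$. Hence $M'$ has flat dimension at most $n-1$, and we conclude by induction.
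\end{proof}

\subsection{Singular Rings}

Let $\mathfrak{p}$ be a prime with $R_{\mathfrak{p}}$ not regular. Put $N=R/\mathfrak{p}$, and let $\kappa$ be the residue field at $\mathfrak{p}$. Then $\Tor_{n}^{R}(N,\kappa)\neq0$ for all $n\ge0$. Fix a resolution $P\to N$ by finitely generated free modules.

Define an $R$-linear category $\mathpzc{D}$ with objects $*,0,1,2,\ldots$ as follows. All endomorphism rings are $R$, and the remaining nonzero modules of morphisms are
\[
\mathpzc{D}(n+1,n)=R\partial,\qquad\mathpzc{D}(*,n)=P_{n}.
\]
Composition with $\partial$ is the differential of $P$. For given $a,b$ there are only finitely many $c$ with $\mathpzc{D}(a,c)$ and $\mathpzc{D}(c,b)$ both nonzero. Dualising composition therefore makes
\[
C=\bigoplus_{a,b}\Hom_{R}(\mathpzc{D}(a,b),R)
\]
into a coalgebra, which is free over $R$.

A $C$-comodule is an $R$-linear functor $E$ on $\mathpzc{D}$ such that each element of $E(a)$ is killed by $\mathpzc{D}(a,b)$ for all but finitely many $b$. Its underlying module is $\bigoplus_{a}E(a)$. Explicitly, it consists of a module $E(*)$, a complex $\cdots\to E(1)\to E(0)$, and a chain map from $E(*)\otimes P$ to this complex which kills each $v\otimes P_{n}$ for $n\gg0$. Let $M$ be the comodule given by $M(*)=R$, the complex $N$ in degree $0$, and the augmentation $P\to N$.

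\begin{prop}
If $K$ is a $K$-flat complex of $C$-comodules and $u:K\to M$ is a morphism in the derived category, then $H^{0}(u)$ is not surjective. In particular \textup{(K)} fails for $C$.
\end{prop}

\begin{proof}
For any complex of comodules $K$, let $\mathrm{Tot}(K)$ be the direct sum totalisation of $\cdots\to K(1)\to K(0)$. It has an exhaustive, termwise split filtration with quotients $K(n)[n]$. So $\mathrm{Tot}$ preserves quasi-isomorphisms, and it preserves $K$-flatness. There is a natural chain map $K(*)\otimes P\to\mathrm{Tot}(K)$.

Suppose $H^{0}(u)$ is surjective, and choose a cycle $v\in K(*)^{0}$ mapping to $1\in M(*)$. It defines a chain map $\alpha:P\to\mathrm{Tot}(K)$ which vanishes on $P_{n}$ for $n\gg0$. By naturality, the composite
\[
P\xrightarrow{\alpha}\mathrm{Tot}(K)\xrightarrow{u}\mathrm{Tot}(M)=N
\]
in $\mathrm{D}(R)$ is the augmentation. Hence $\alpha\otimes^{\mathbb{L}}\kappa$ is injective on cohomology. As $P$ and $\mathrm{Tot}(K)$ are $K$-flat, this map is represented by $\alpha\otimes\kappa$, which vanishes in degree $-n$ for $n\gg0$. So $\Tor^{R}_{n}(N,\kappa)=0$ for $n\gg0$, a contradiction.
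\end{proof}

\section{Extended Example: A Group Scheme Without Flat Resolutions}\label{sec:group}

The coalgebra of Section \ref{sec:comod} has no multiplication. For a group scheme the cohomology ring is graded commutative, and the obstruction must then involve only operators which are far out, however far out is required. We arrange this by indexing the coordinates by a binary tree.

Fix $R,s,t$ as in Theorem \ref{thm:A} and a maximal ideal $\mathfrak{m}$ containing $s$ and $t$. Put $k=R/\mathfrak{m}$ and $A=R/s$.

\subsection{The Group Scheme}

Let $\Omega$ be the set of finite words in $\{0,1\}$, with empty word $\emptyset$. Put $a_{\sigma}=s$ if the length $|\sigma|$ is even and $a_{\sigma}=t$ if it is odd. For an $R$-algebra $S$ let $G(S)=S^{\Omega}$, with product
\[
(gh)_{\sigma}=g_{\sigma}+h_{\sigma}+a_{\sigma}g_{\sigma0}h_{\sigma1}.
\]
Since $st=0$ we have $a_{\sigma}(gh)_{\sigma i}=a_{\sigma}(g_{\sigma i}+h_{\sigma i})$ for $i=0,1$, and associativity follows. The unit is $0$, and $(g^{-1})_{\sigma}=-g_{\sigma}+a_{\sigma}g_{\sigma0}g_{\sigma1}$. So $G$ is an affine group scheme with $\mathcal{O}(G)=R[z_{\sigma}:\sigma\in\Omega]$.

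For a representation $V$ and $v\in V$, let $X_{\sigma}v$ be the coefficient of the monomial $z_{\sigma}$ in the coaction of $v$. This is the usual action of the Lie algebra. We have
\begin{equation}\label{eq:bracket}
[X_{\sigma0},X_{\sigma1}]=a_{\sigma}X_{\sigma},
\end{equation}
and all other pairs of the $X_{\sigma}$ commute. The coaction of $v$ involves finitely many variables, so $X_{\sigma}v=0$ for all but finitely many $\sigma$.

The map $g\mapsto g_{\emptyset}$ is a homomorphism modulo $s$. So $M=Am_{1}\oplus Am_{2}$ is a representation, with
\[
gm_{1}=m_{1}+g_{\emptyset}m_{2},\qquad gm_{2}=m_{2}.
\]
Let $\varphi,\psi:M\to A$ be the coefficients of $m_{1}$ and $m_{2}$. Then $\varphi X_{\sigma}=0$ for all $\sigma$, $\psi X_{\sigma}=0$ for $\sigma\neq\emptyset$, and $\psi X_{\emptyset}=\varphi$.

\subsection{Divided Powers and Trees}

Let $P(s)$ be Tate's dg algebra \cite{Tat57} on an exterior variable $e$ of degree $-1$ and a divided power variable $w$ of degree $-2$, with $de=s$ and $dw=te$. It has a basis $f_{2i}=w^{(i)}$, $f_{2i+1}=ew^{(i)}$, and
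\[
df_{n}=\begin{cases}sf_{n-1}&n\text{ odd},\\ tf_{n-1}&n>0\text{ even},\end{cases}
\qquad f_{i}f_{j}=\mu(i,j)f_{i+j}.
\]
Here $\mu(i,j)=0$ if $i$ and $j$ are both odd, and otherwise $\mu(i,j)=\binom{\lfloor i/2\rfloor+\lfloor j/2\rfloor}{\lfloor i/2\rfloor}$. As $s,t$ is an exact pair, $P(s)\to A$ is a quasi-isomorphism. Define $P(t)$ by exchanging $s$ and $t$.

\begin{defn}
A \emph{tree} is a finite subset of $\Omega$ which contains $\emptyset$, is closed under taking prefixes, and contains $\sigma0$ if and only if it contains $\sigma1$. A vertex $\sigma$ is \emph{internal} if $\sigma0$ is in the tree, and is a \emph{leaf} otherwise. Let $n_{\sigma}$ be the number of internal vertices with prefix $\sigma$, counting $\sigma$ itself if it is internal. The tree is \emph{admissible} if $\mu(n_{\sigma0},n_{\sigma1})\neq0$ in $k$ for every internal $\sigma$.
\end{defn}

\begin{lem}\label{lem:tree}
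For every $d\ge0$ there is an admissible tree all of whose leaves have length at least $d$.
\end{lem}

\begin{proof}
Let $p$ be the characteristic of $k$ if this is positive, and let $p=2$ otherwise. Write each $n\ge0$ as
\[
n=b_{0}+2(b_{1}+b_{2}p+b_{3}p^{2}+\cdots),\qquad b_{0}\in\{0,1\},\quad0\le b_{i}<p,
\]
and put $\nu(n)=\sum_{i}b_{i}$. For $n>0$ we have $\nu(n-1)\ge\nu(n)-1$. If the digits of $i$ and $j$ add up to those of $i+j$ without carrying, then $i$ and $j$ are not both odd, and $\mu(i,j)$ is prime to $p$ by Lucas's theorem.

We prove by induction on $n$ that if $\nu(n)\ge2^{d}-1$, then there is a tree as in the statement with $n$ internal vertices. This suffices, as $\nu$ is unbounded. If $n=0$ then $d=0$, and we take $\{\emptyset\}$. If $n>0$ put $d'=\max(d-1,0)$, so that $\nu(n-1)\ge2(2^{d'}-1)$. By sharing out the digits we can write $n-1=i+j$ without carrying, with $\nu(i),\nu(j)\ge2^{d'}-1$. Attach the trees for $(i,d')$ and $(j,d')$ to a new root.
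\end{proof}

\subsection{The Obstruction Class}

Fix an admissible tree. Let $\mathfrak{h}$ be the Lie algebra over $R$ with basis the $X_{\sigma}$, for $\sigma$ in the tree, and bracket \eqref{eq:bracket}. The Lie algebra $\mathfrak{h}\otimes k$ is abelian. Let $\mathfrak{a}\subseteq\mathfrak{h}\otimes k$ be the subalgebra spanned by the leaves.

For a complex $N$ of $\mathfrak{h}$-modules, let $C(\mathfrak{h},N)=N\otimes\Lambda(\mathfrak{h}^{*})$ be the Chevalley--Eilenberg cochain complex, and similarly for $\mathfrak{a}$. These functors preserve quasi-isomorphisms, since the filtration by exterior degree is finite. The dual basis $x_{\sigma}$ of $\mathfrak{h}^{*}$ satisfies $dx_{\sigma}=-a_{\sigma}x_{\sigma0}x_{\sigma1}$ if $\sigma$ is internal, and $dx_{\sigma}=0$ if $\sigma$ is a leaf.

Give $P(s)$ and $P(t)$ the trivial action. Reduction modulo $\mathfrak{m}$, followed by restriction to $\mathfrak{a}$, is a map of dg algebras
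\[
C(\mathfrak{h},P(s))\to E:=(P(s)\otimes k)\otimes\Lambda(\mathfrak{a}^{*}).
\]
The differential of $E$ is zero. The same holds for $P(t)$, with the same algebra $E$.

\begin{lem}\label{lem:class}
There is a $1$-cocycle $\tilde{x}\in C(\mathfrak{h},P(s))$ which maps to $x_{\emptyset}\in C(\mathfrak{h},A)$, and whose image $\hat{x}\in E$ is nonzero.
\end{lem}

\begin{proof}
Starting from the leaves, we construct $1$-cocycles $\tilde{x}_{\sigma}\in C(\mathfrak{h},P(a_{\sigma}))$ whose $f_{0}$-component is $x_{\sigma}$. For a leaf put $\tilde{x}_{\sigma}=f_{0}\otimes x_{\sigma}$. For internal $\sigma$ consider the map of degree $-1$
\[
\iota:C(\mathfrak{h},P(a_{\sigma0}))\to C(\mathfrak{h},P(a_{\sigma})),\qquad\iota(f_{n}\otimes\omega)=(-1)^{n}f_{n+1}\otimes\omega.
\]
For $n>0$, the coefficient of $df_{n}$ in $P(a_{\sigma0})$ equals that of $df_{n+1}$ in $P(a_{\sigma})$. Using $d(f_{n}\otimes\omega)=df_{n}\otimes\omega+(-1)^{n}f_{n}\otimes d\omega$ we find
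\[
(d\iota+\iota d)(f_{n}\otimes\omega)=\begin{cases}a_{\sigma}f_{0}\otimes\omega&n=0,\\0&n>0.\end{cases}
\]
The product $y=\tilde{x}_{\sigma0}\tilde{x}_{\sigma1}$ is a $2$-cocycle with $f_{0}$-component $x_{\sigma0}x_{\sigma1}$. So $d\iota(y)=a_{\sigma}f_{0}\otimes x_{\sigma0}x_{\sigma1}$, and
\[
\tilde{x}_{\sigma}=f_{0}\otimes x_{\sigma}+\iota(y)
\]
is a cocycle of the required form.

For internal $\sigma$ the element $x_{\sigma}$ restricts to zero on $\mathfrak{a}$. By induction, the image of $\tilde{x}_{\sigma}$ in $E$ is
\[
\pm c_{\sigma}\,f_{n_{\sigma}}\otimes\prod_{\ell}x_{\ell},
\]
where $\ell$ runs over the leaves with prefix $\sigma$. Here $c_{\sigma}=1$ for a leaf, and $c_{\sigma}=c_{\sigma0}c_{\sigma1}\mu(n_{\sigma0},n_{\sigma1})$ otherwise. Admissibility gives $c_{\sigma}\neq0$ in $k$. Take $\tilde{x}=\tilde{x}_{\emptyset}$.
\end{proof}

\subsection{Non-Existence of Resolutions}

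\begin{thm}\label{thm:obstruction}
Let $K$ be a $K$-flat complex of representations of $G$, and let $u:K\to M$ be a morphism in $\mathrm{D}(\Rep(G))$. Then the composite $H^{0}K\to M\xrightarrow{\varphi}A\to k$ is zero.
\end{thm}

\begin{proof}
Suppose that a cycle $v\in K^{0}$ has nonzero image in $k$. Choose $d$ such that $X_{\sigma}v=0$ whenever $|\sigma|\ge d$. Choose a tree as in Lemma \ref{lem:tree}, and define $\mathfrak{h}$, $\mathfrak{a}$ and $E$ from it. Write $P=P(s)$. Let $Q\to M$ be a resolution by free $U(\mathfrak{h})$-modules. These are free over $R$ by the Poincar\'e--Birkhoff--Witt theorem.

\emph{Step 1: a cocycle on $\mathfrak{a}$.} Choose a semi-free resolution $K'\to K$ over $U(\mathfrak{h})$. Then $u$ is represented by a chain map $K'\to Q$. Both $K'$ and $K$ are $K$-flat over $R$, so in the diagram of complexes of $\mathfrak{a}$-modules
\[
K\otimes k\longleftarrow K'\otimes k\longrightarrow Q\otimes k
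\]
the first arrow is a quasi-isomorphism. Since $\mathfrak{a}$ kills $v$, the element $v$ is a $0$-cocycle of $C(\mathfrak{a},K\otimes k)$. Transporting its class along the diagram gives a $0$-cocycle
\[
\gamma\in C(\mathfrak{a},Q\otimes k).
\]
The projection $C(\mathfrak{a},N)\to N$ onto exterior degree zero is a natural chain map. So the component $\gamma_{0}\in Q^{0}\otimes k$ maps to the class of $u(v)$ in $M\otimes k$, and $\varphi(\gamma_{0})\neq0$ in $k$.

\emph{Step 2: a relation on $\mathfrak{h}$.} Regard $\varphi$ and $\psi$ as $0$-cochains of $C(\mathfrak{h},\Hom_{R}(Q,A))$. Then $d\varphi=0$ and $d\psi=-x_{\emptyset}\varphi$. Since $Q$ is a bounded above complex of free $R$-modules, the map
\[
B:=C(\mathfrak{h},\Hom_{R}(Q,P))\to C(\mathfrak{h},\Hom_{R}(Q,A))
\]
is a quasi-isomorphism. It is compatible with the dg module structures over $C(\mathfrak{h},P)\to C(\mathfrak{h},A)$. Choose a $0$-cocycle $\tilde{\varphi}\in B$ lifting the class of $\varphi$. With $\tilde{x}$ as in Lemma \ref{lem:class}, the cocycle $\tilde{x}\tilde{\varphi}$ lifts the class of $x_{\emptyset}\varphi$, which is zero. So $\tilde{x}\tilde{\varphi}$ is a coboundary in $B$.

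\emph{Step 3: evaluation.} Reduce modulo $\mathfrak{m}$, restrict to $\mathfrak{a}$, and take the cup product with $\gamma$ using the evaluation pairing
\[
\Hom_{k}(Q\otimes k,P\otimes k)\otimes(Q\otimes k)\to P\otimes k.
\]
This defines a chain map $\mathrm{ev}:B\to E$ which is linear over $C(\mathfrak{h},P)$. As $E$ has zero differential, Step 2 gives
\[
\hat{x}\cdot\mathrm{ev}(\tilde{\varphi})=0\quad\text{in }E.
\]
The element $\mathrm{ev}(\tilde{\varphi})$ has total degree $0$. Its component of exterior degree zero is the nonzero scalar $\varphi(\gamma_{0})$. Its other components lie in the ideal generated by $\mathfrak{a}^{*}$, which is nilpotent. So $\mathrm{ev}(\tilde{\varphi})$ is invertible, and $\hat{x}=0$. This contradicts Lemma \ref{lem:class}.
\end{proof}

\begin{cor}\label{cor:group}
The representation $M$ is not a quotient of a flat representation, and is not isomorphic in $\mathrm{D}(\Rep(G))$ to a $K$-flat complex. Thus \textup{(F)}, \textup{(M)} and \textup{(K)} all fail for the flat Hopf algebroid $(R,\mathcal{O}(G))$.
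\end{cor}

\begin{proof}
In either case there would be a morphism $u$ as in Theorem \ref{thm:obstruction} with $m_{1}$ in the image of $H^{0}(u)$. But $\varphi(m_{1})=1$.
\end{proof}

\begin{rem}
A flat precover of $M$ exists by \cite[Corollary 6.2]{Kel24}, but it is not surjective. Moreover, cofibrant objects of a homotopical algebra context are $K$-flat. So no model structure with the quasi-isomorphisms as weak equivalences makes $\Ch(\Rep(G))$ into such a context, even when $R=\mathbb{Q}[\varepsilon]/(\varepsilon^{2})$.
\end{rem}

\begin{rem}
The fpqc stack $BG$ has affine diagonal and a faithfully flat affine cover, but it is not algebraic. Corollary \ref{cor:group} therefore does not contradict \cite[Theorem 3.5.5]{Gro10}. It shows that any proof of that statement must use finite presentation of the cover. We do not know whether a group scheme as in Theorem \ref{thm:A} exists over every singular noetherian ring.
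\end{rem}

\begin{thebibliography}{LMB00}

\bibitem[AJL97]{AJL97} L. Alonso Tarr\'{\i}o, A. Jerem\'{\i}as L\'opez and J. Lipman, \emph{Local homology and cohomology on schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 1--39.

\bibitem[Alp13]{Alp13} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem[EGO23]{EGO23} S. Estrada, J. Gillespie and S. Odaba\c{s}{\i}, \emph{K-flatness in Grothendieck categories: application to quasi-coherent sheaves}, arXiv:2306.04816.

\bibitem[Emm23]{Emm23} I. Emmanouil, \emph{K-flatness and orthogonality in homotopy categories}, Israel J. Math. \textbf{255} (2023).

\bibitem[Gil07]{Gil07} J. Gillespie, \emph{Kaplansky classes and derived categories}, Math. Z. \textbf{257} (2007), 811--843.

\bibitem[Gro10]{Gro10} P. Gross, \emph{Vector bundles as generators on schemes and stacks}, thesis, Heinrich-Heine-Universit\"at D\"usseldorf, 2010.

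\bibitem[Gro17]{Gro17} P. Gross, \emph{Tensor generators on schemes and stacks}, Algebr. Geom. \textbf{4} (2017), 501--522.

\bibitem[Hov04]{Hov04} M. Hovey, \emph{Homotopy theory of comodules over a Hopf algebroid}, Contemp. Math. \textbf{346} (2004), 261--304.

\bibitem[HR15]{HR15} J. Hall and D. Rydh, \emph{Algebraic groups and compact generation of their derived categories of representations}, Indiana Univ. Math. J. \textbf{64} (2015), 1903--1923.

\bibitem[HR18]{HR18} J. Hall and D. Rydh, \emph{Addendum to ``\'Etale d\'evissage, descent and pushouts of stacks''}, J. Algebra \textbf{498} (2018), 398--412.

\bibitem[H\c{S}11]{HS11} I. B. Henriques and L. M. \c{S}ega, \emph{Free resolutions over short Gorenstein local rings}, Math. Z. \textbf{267} (2011), 645--663.

\bibitem[Kel24]{Kel24} J. Kelly, \emph{Flat model structures for accessible exact categories}, arXiv preprint, 2024.

\bibitem[LMB00]{LMB00} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

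\bibitem[Mur07]{Mur07} D. Murfet, \emph{The mock homotopy category of projectives and Grothendieck duality}, thesis, Australian National University, 2007.

\bibitem[Pos10]{Pos10} L. Positselski, \emph{Homological algebra of semimodules and semicontramodules}, Monografie Matematyczne, vol. 70, Birkh\"auser, 2010.

\bibitem[Pos23]{Pos23} L. Positselski, \emph{Flat comodules and contramodules as directed colimits, and cotorsion periodicity}, arXiv:2306.02734.

\bibitem[Spa88]{Spa88} N. Spaltenstein, \emph{Resolutions of unbounded complexes}, Compositio Math. \textbf{65} (1988), 121--154.

\bibitem[S\v{S}21]{SS21} A. Sl\'avik and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{On flat generators and Matlis duality for quasicoherent sheaves}, Bull. Lond. Math. Soc. \textbf{53} (2021), 63--74.

\bibitem[Tat57]{Tat57} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

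\bibitem[Tot04]{Tot04} B. Totaro, \emph{The resolution property for schemes and stacks}, J. Reine Angew. Math. \textbf{577} (2004), 1--22.

\end{thebibliography}

\end{document}
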